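\documentclass[12pt,draftcls,onecolumn,journal]{IEEEtran}
\usepackage{times}
\usepackage{amsmath,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Cooperation in the Three Node Wireless Network:
Achievable Rates from Ratios of Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the coding theorem of Lai, Liu, and El Gamal for three
half-duplex nodes that share a power budget. In their strategy, the
destination first helps the relay to decode and is then helped in return.
We give a short proof of the resulting rate, for all parameter values,
directly on the Gaussian channel. Codewords and quantization points are
drawn uniformly from Euclidean balls, every decoding step is the same
distance test, and the only exponential estimate is the ratio of the
volumes of two balls. The proof uses no binning, joint typicality, Markov
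lemma, mutual information, or discretization, and it invokes no earlier
coding theorem. The same code yields the known results for the multicast
channel, with or without side information, and for the conference channel.
\end{abstract}

\section{Introduction}
Cooperation in a wireless network usually takes one of two forms. A helper
may decode the message and forward it (DF), or it may compress and forward
what it has heard (CF) \cite{CEG,KGG}. On Gaussian channels, both lead to
rates that are elementary functions of a few signal-to-noise ratios. The
proofs are less elementary, especially when one node's compression feeds
another node's decoder.

Lai, Liu, and El Gamal \cite{LLE} joined the two forms in a network of
three half-duplex nodes. Their central result is the achievable rate of a
strategy in which CF from the destination to the relay is followed by DF
in the opposite direction. It is stated as Lemma~2 of
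\cite{LLE},\footnote{Statement numbers of \cite{LLE} refer to the arXiv
version of July 2005.} and their multicast and conference strategies are
built on it. Our purpose is to prove this result as simply as possible.
The contributions are the following.

\begin{enumerate}
\item We prove the feedback-relay rate at full strength
(Theorem~\ref{thm:fb}). The proof applies one quantization lemma once and
one decoding lemma six times, and each of the two lemmas compares the
volumes of two balls. The power constraint is met for every message and
every noise realization.
\item The code accepts any initial list of candidates at each receiver.
The other cooperative coding results of \cite{LLE} (Lemmas~4, 6, and 7
there) therefore need no further error analysis.
\item We deduce two principal conclusions of \cite{LLE}: the feedback gain
vanishes at low and at high power, and the conference strategy reaches the
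genie-aided bound when one link is strong.
\end{enumerate}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:relay} reviews
the available proofs, credits the ideas that we borrow, and states the
main theorem. Sections~\ref{sec:multicast} and \ref{sec:conference} treat
the multicast and conference channels, and Section~\ref{sec:conclusion}
concludes. Proofs appear in the Appendices. The proof of the main theorem
is complete in Appendices~\ref{app:tools} and \ref{app:main}; the later
ones only derive consequences.

\section{The Three Node Network}\label{sec:model}
We use the model of \cite{LLE}, which has the following elements.
\begin{enumerate}
\item At each time, a node either transmits or listens. A listening
node-$j$ receives
\[
Y_j=\sum_{i\ne j}h_{ij}X_i+Z_j .
\]
The real gains $h_{ij}=h_{ji}$ are known to all nodes. The noise samples
are standard Gaussian, independent across nodes and times.
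\item A network state $m_l$ specifies which nodes transmit. Their average
powers $P_i^{(l)}$ during that state may sum to at most $P$.
\item The input of a node may depend on its own data and on its past
received signals.
\item A rate $R$ is achievable if a uniform message with $2^{NR+o(N)}$
values can be delivered in $N$ channel uses with error probability tending
to zero.
\item In the problems with sources, node-$i$ observes $S_i^K$, where the
triples $(S_1,S_2,S_3)$ are i.i.d.\ on a finite alphabet. A bandwidth
expansion factor $\tau$ is achievable if all requested sequences can be
delivered with $N/K\to\tau$ and error probability tending to zero.
\end{enumerate}

Logarithms are binary, and $C(x)=\frac12\log(1+x)$. Limits of random
variables are limits in probability as $N\to\infty$, and ``w.h.p.'' means
with probability tending to one. On $\mathbb{R}^n$ we use the normalized
inner product $\langle x,y\rangle=\frac1n\sum_i x_iy_i$, so that $\|x\|^2$
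is the average power of $x$. A {\em random word} is a vector uniformly
distributed in the unit ball $\{\|x\|\le1\}$. A {\em random codebook} is a
finite family of independent random words.

\section{The Feedback-Relay Channel}\label{sec:relay}
Here node-$1$ sends a message to node-$3$, and node-$2$ is the relay. We
begin with the existing ways of proving rates of this kind.

The proof in \cite{LLE} follows Cover and El Gamal \cite{CEG}. It treats a
discrete channel by strong typicality, with three random partitions and
three list intersections. The compression step rests on the Markov lemma,
which makes the quantized observation jointly typical with signals that
the quantizer never saw. The result is then carried over to Gaussian
variables by an appeal to \cite{KGG}, and the mutual informations are
evaluated.

Later work showed that binning can be avoided
\cite{Tuncel,GEGP,NNC,HouKramer} and placed many such arguments under one
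theorem \cite{LeeChung}. These proofs still use typicality. The shortest
general analysis known to us is that of Liu and Li \cite{LiuLi}. It is
stated for finite alphabets, so a Gaussian application still needs a
discretization and a treatment of the power constraint. The underlying
Poisson matching lemma \cite{LiAnantharam} does allow general alphabets,
by means of Poisson processes and information densities. Song and Devroye
\cite{SongDevroye} prove the DF and CF rates directly in Euclidean space,
and their work is the closest to ours in spirit. It depends on the
existence of nested lattices that are good for both covering and coding.

We keep the three stages of \cite{LLE}, with parameters
$\alpha,t\in[0,1]$.
\begin{itemize}
\item In state $m_1$, for a fraction $\alpha t$ of the time, both
receivers listen to node-$1$.
\item In state $m_3$, for a fraction $(1-\alpha)t$, node-$3$ describes its
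observation to node-$2$ while node-$1$ goes on transmitting.
\item In state $m_2$, for the last fraction $1-t$, nodes $1$ and $2$
transmit together to node-$3$.
\end{itemize}
The other parameters are a correlation $r\in[-1,1]$ and nonnegative powers
with $P_1^{(2)}+P_2^{(2)}=P_1^{(3)}+P_3^{(3)}=P$. Put
\begin{equation}\label{eq:sigma}
s=\frac{h_{23}^2P_3^{(3)}}{1+h_{12}^2P_1^{(3)}},\qquad
v=1+\frac{h_{13}^2P}{1+h_{12}^2P},\qquad
\sigma_3^2=\frac{v}{(1+s)^{(1-\alpha)/\alpha}-1}.
\end{equation}
The last formula says that $\alpha C(v/\sigma_3^2)=(1-\alpha)C(s)$. If
$\alpha(1-\alpha)ts=0$, we say that the feedback is {\em idle} and set
$\sigma_3=\infty$.

\begin{thm}[{\cite[Lemma 2]{LLE}}]\label{thm:fb}
Every rate below
\begin{equation}\label{eq:Rfb}
\begin{split}
R_{FB}=\sup\,\min\Bigl\{&
\alpha tC\Bigl(\bigl(h_{12}^2+\tfrac{h_{13}^2}{1+\sigma_3^2}\bigr)P\Bigr)
+(1-\alpha)tC\bigl(h_{12}^2P_1^{(3)}\bigr)\\
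&\qquad+(1-t)C\bigl((1-r^2)h_{13}^2P_1^{(2)}\bigr);\\
&\alpha tC\bigl(h_{13}^2P\bigr)+(1-t)C\Bigl(h_{13}^2P_1^{(2)}
+2rh_{13}h_{23}\sqrt{P_1^{(2)}P_2^{(2)}}+h_{23}^2P_2^{(2)}\Bigr)\Bigr\}
\end{split}
\end{equation}
is achievable, where the supremum is over all the parameters above.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

The proof follows the number of candidates that each receiver has not yet
excluded. A {\em $\rho$-list} for an index $W$ is a random set $L$ such
that, w.h.p.,
\[
W\in L\qquad\text{and}\qquad |L\setminus\{W\}|\le 2^{N\rho}.
\]
If $\rho<0$, then $L=\{W\}$ w.h.p., so the holder of $L$ has decoded $W$.
Our first lemma says that a noisy look at a codeword lowers $\rho$ by the
usual Gaussian rate. In the next two lemmas, vectors have length $n$,
where $n/N\to\lambda>0$.

\begin{lem}[Pruning]\label{lem:prune}
Let $U$ be a random codebook and $W$ an index independent of it. Suppose
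that a node holds a $\rho$-list $L$ for $W$ and a vector
\[
Y=c\,U(W)+T,\qquad \|T\|^2\to\nu,\qquad \langle U(W),T\rangle\to0,
\]
where $c$ and $\nu>0$ are constants. Suppose also that, given $(W,L,Y)$,
each $U(w)$ with $w\ne W$ is still uniform in the unit ball. Then the node
can compute a $\rho'$-list for $W$ for every
$\rho'>\rho-\lambda C(c^2/\nu)$.
\end{lem}

The second lemma takes the place of Wyner--Ziv coding \cite{WynerZiv} and
of the Markov lemma.

\begin{lem}[Quantization]\label{lem:quant}
Let $\Omega$ be a collection of random variables that determines two
vectors $Y$ and $\tilde Y$. Suppose that $\|Y-\tilde Y\|^2\to v$ and that
$\|Y\|\le B_0$ w.h.p.\ for a constant $B_0$. Fix $\sigma>0$. There are a
finite random table of vectors $V$, independent of $\Omega$, and an index
$J$, computed from $Y$ and $V$, with these properties.
\begin{enumerate}
\item W.h.p.\ $V(J)=Y+\sigma E$, where $E$ is a random word independent of
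$\Omega$.
\item From $\tilde Y$ and $V$ one can compute a $\rho$-list for $J$ for
every $\rho>\lambda C(v/\sigma^2)$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Both lemmas are proved in Appendix~\ref{app:tools}.
\end{IEEEproof}

The saving comes from the way these lemmas fit together.
Lemma~\ref{lem:prune} asks only for the power of the disturbance and its
correlation with the codeword. Lemma~\ref{lem:quant} makes the
quantization error one more independent random word. Hence interference,
channel noise, and quantization error are all handled by Pythagoras'
theorem, and there is no joint typicality to establish.

The ingredients have earlier sources. Codebooks drawn from a ball go back
to Shannon \cite{Shannon}, and the volume comparison around the linear
least-squares estimate appears in \cite[Appendix~B]{TseViswanath}.
Intersecting lists is the method of \cite{CEG} and is also central in
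\cite{SongDevroye}. Giving every index its own codeword in each stage,
without bins, is regular encoding \cite{Carleial}; Tuncel \cite{Tuncel}
used bin-free coding for sources with side information. Ling and Li
\cite{LingLi} use rejection sampling to make a quantization error uniform
in a ball. Part 2) of Lemma~\ref{lem:quant} is an elementary analog, for
uniform distributions, of the matching bound of \cite{LiAnantharam}. Our
contribution is the combination of these ideas into a proof that needs
nothing else.

To state what the code accomplishes, put
\[
g=rh_{13}\sqrt{P_1^{(2)}}+h_{23}\sqrt{P_2^{(2)}},\qquad
f=h_{13}\sqrt{(1-r^2)P_1^{(2)}},
\]
and
\begin{equation}\label{eq:A}
\begin{split}
A_2&=\alpha tC\Bigl(\bigl(h_{12}^2+\tfrac{h_{13}^2}{1+\sigma_3^2}\bigr)P\Bigr)
+(1-\alpha)tC\bigl(h_{12}^2P_1^{(3)}\bigr),\\
A_3&=\alpha tC\bigl(h_{13}^2P\bigr)+(1-t)C\Bigl(\frac{g^2}{1+f^2}\Bigr),
\qquad A_0=(1-t)C(f^2).
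\end{split}
\end{equation}

\begin{lem}\label{lem:code}
Let node-$1$ hold an index $W$ from a finite set and a message $W'$ of
rate $R'$. Suppose that, before transmission, node-$k$ holds a
$\rho_k$-list for $W$, $k=2,3$. If
\[
\rho_2<A_2,\qquad \rho_3<A_3,\qquad R'<A_0,
\]
then there is a code with which, w.h.p., both receivers decode $W$ and
node-$3$ decodes $W'$. Any one of the conditions may be dropped if the
node concerned already knows the index concerned.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

We close the section with the value of feedback. The DF rate $R_{DF}$ is
\eqref{eq:Rfb} restricted to $\alpha=1$, so the gain
$\Delta=R_{FB}-R_{DF}$ is nonnegative.

\begin{thm}\label{thm:gain}
Let the channel gains be fixed and nonzero.
\begin{enumerate}
\item If $h_{23}^2\le h_{12}^2$, then $\Delta=0$.
\item $\Delta\le h_{13}^2P\,C(h_{23}^2P)$, which is $O(P^2)$ as $P\to0$.
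\item $\Delta=O(1/\log P)$ as $P\to\infty$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:gain}.
\end{IEEEproof}

Thus feedback changes neither the low-power slope nor the high-power
offset of the DF rate. These are the comparisons between the two schemes
made in Theorems~1, 3, and 4 of \cite{LLE}.

\section{The Multicast Channel}\label{sec:multicast}
Now both receivers want the whole message. There is no private part $W'$,
and the last stage is spent entirely on beamforming. This replaces $A_3$
by
\[
A_3^*=\alpha tC\bigl(h_{13}^2P\bigr)
+(1-t)C\bigl((h_{13}^2+h_{23}^2)P\bigr).
\]

\begin{thm}[{\cite[Lemma 4]{LLE}}]\label{thm:multi}
Every multicast rate below $R_g=\sup\min\{A_2,A_3^*\}$ is achievable.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:multi}.
\end{IEEEproof}

\section{The Conference Channel}\label{sec:conference}
In the conference channel, each node wants the sources of the other two.
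As in \cite{LLE}, the nodes multicast in turn, and a receiver uses all the
sequences it already has as side information.

\subsection{Multicast with Side Information}
Let node-$1$ be the sender. In \cite{LLE}, this problem has a separate
proof, with two independent binnings and a list decoder. In our setting,
side information only determines the list with which a receiver starts.

\begin{thm}\label{thm:side}
The bandwidth expansion factor $\tau$ is achievable for delivering $S_1$
to nodes $2$ and $3$ if, for some choice of the parameters,
\begin{equation}\label{eq:side}
H(S_1|S_2)\le\tau A_2,\qquad H(S_1|S_3)\le\tau A_3^*.
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:multi}.
\end{IEEEproof}

This contains Lemma~7 of \cite{LLE}, and Lemma~6 as the case $\alpha=1$.
In the notation used there, $\tau_1=t\tau$, $\tau_0=(1-t)\tau$, and
$R_{CF2}(\alpha)=A_2/t$, so the first conditions agree. The second
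condition there credits node-$3$, for the first stage, with at most
$\alpha C(h_{13}^2P)H(S_1|S_2)/R_{CF2}(\alpha)$ bits per source symbol. By
the first condition, this is at most $\alpha\tau_1C(h_{13}^2P)$, which is
the credit in \eqref{eq:side}. For $\alpha=1$, conditions of the form
\eqref{eq:side} are also given for discrete networks in \cite{GEGP}.

\subsection{The Order of the Multicasts}
Assume that the gains are nonzero. Let $\tau_{coop}$ be the infimum of the
sum of the three factors given by Theorem~\ref{thm:side}, taken over the
order of the senders, the roles of the receivers, and the parameters. We
compare it with the two benchmarks of \cite{LLE}. The first is the
genie-aided bound
\[
\tau_{gen}=\max_{\{i,j,k\}=\{1,2,3\}}
\frac{H(S_i|S_j,S_k)+H(S_j,S_k|S_i)}{C\bigl((h_{ij}^2+h_{ik}^2)P\bigr)}.
\]
The second is the factor $\tau_{nc}$ of three separate multicasts in which
the receivers stay silent. It may use any order and any codes, including
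the broadcast codes with degraded message sets used in \cite{LLE}. In a
round with sender $i$, let $H_j$ be the entropy of $S_i$ given the sources
that node-$j$ already has, and let $T_j=H_j/C(h_{ij}^2P)$.

\begin{thm}[{cf.\ \cite[Theorem 8]{LLE}}]\label{thm:conf}
\begin{enumerate}
\item If one gain tends to infinity and the others are fixed, then
$\limsup(\tau_{coop}-\tau_{gen})\le0$.
\item For every $P>0$, $\tau_{coop}\le\tau_{nc}$. The inequality is strict
if the two receivers have different values of $T_j$ in some round of the
non-cooperative scheme.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:conf}.
\end{IEEEproof}

Unequal values of $T_j$ are also assumed in \cite{LLE}, where they define
the strong receiver.

\section{Conclusions}\label{sec:conclusion}
The cooperative rates of the three node network follow from one code.
Every term $C(\cdot)$ in its analysis, including the cost of feedback, is
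the exponent of a ratio of volumes. The relay, multicast, and
side-information problems differ only in the initial lists and in the
presence of a private message.

The noise enters the coding argument only through the weak law of large
numbers. The same rates therefore hold for any i.i.d.\ noise of zero mean
and unit variance that is independent across nodes. This agrees with the
general results of \cite{Lapidoth,Shomorony}. The method does rely on
additive channels with power constraints, and it does not replace the
general theorems for discrete networks.

\appendices

\section{Proof of Lemmas \ref{lem:prune} and \ref{lem:quant}}
\label{app:tools}

\subsection{Two Facts}
Volume in $\mathbb{R}^n$ scales as the $n$-th power of the radius. So, if
$U$ is uniform in a ball of radius $B$, then for every fixed point $y$,
\begin{equation}\label{eq:vol}
\Pr\{\|U-y\|\le d\}\le(d/B)^n,
\end{equation}
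with equality if the small ball lies inside the large one.

The second fact is that {\em independent random words and noise vectors
are asymptotically orthonormal}. For a random word $U$, \eqref{eq:vol}
with $y=0$ gives $\|U\|\to1$. By symmetry, its coordinates have zero mean,
are uncorrelated, and have variance at most $1$. Hence, for $T$
independent of $U$,
\begin{equation}\label{eq:orth}
\mathbb{E}\bigl[\langle U,T\rangle^2\,\big|\,T\bigr]\le\|T\|^2/n,
\end{equation}
and $\langle U,T\rangle\to0$ whenever $\|T\|$ is bounded w.h.p. For
independent noise vectors, $\|Z\|\to1$ and $\langle Z,Z'\rangle\to0$ by
the weak law of large numbers.

\subsection{Pruning}
Let $\hat U=cY/(c^2+\nu)$ and $D=\nu/(c^2+\nu)$. Then
\[
\|U(W)-\hat U\|^2=\frac{\|\nu U(W)-cT\|^2}{(c^2+\nu)^2}
\to\frac{\nu^2+c^2\nu}{(c^2+\nu)^2}=D.
\]
Fix $\delta>0$ and keep those $w\in L$ with
$\|U(w)-\hat U\|\le2^\delta\sqrt D$. The true index is kept w.h.p. Given
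$(W,L,Y)$, each other index is kept with probability at most
$(2^\delta\sqrt D)^n=2^{-n(C(c^2/\nu)-\delta)}$, by \eqref{eq:vol}. When
$|L\setminus\{W\}|\le2^{N\rho}$, the conditional mean number of wrong
indices kept is therefore $o(2^{N\rho'})$, if $\delta$ is small enough.
Markov's inequality proves Lemma~\ref{lem:prune}.

\subsection{Quantization}
Put $B=B_0+\sigma$. Let $V$ consist of $M=\lceil n(B/\sigma)^n\rceil$
independent points, uniform in the ball $\{\|x\|\le B\}$. Let $J$ be the
first index with $\|V(J)-Y\|\le\sigma$, or $J=1$ if there is none. Call it
a success if $\|Y\|\le B_0$ and such an index exists.

Condition on $\Omega$. If $\|Y\|\le B_0$, the ball of radius $\sigma$
about $Y$ lies inside the large ball, so failure has probability
$(1-(\sigma/B)^n)^M\le e^{-n}$. On success, the first point to land in the
small ball is uniform in it, and we put $E=(V(J)-Y)/\sigma$. On failure,
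let $E$ be a fresh random word. Then $E$ is uniform in the unit ball
whatever the value of $\Omega$. This proves part 1).

By part 1) and \eqref{eq:orth}, $\|V(J)-\tilde Y\|^2\to v+\sigma^2$. So,
for $\delta>0$, the set
\[
\bigl\{j:\ \|V(j)-\tilde Y\|\le2^\delta\sqrt{v+\sigma^2}\bigr\}
\]
contains $J$ w.h.p. Since $V$ is independent of $\tilde Y$,
\eqref{eq:vol} bounds the mean size of this set by
\[
M\bigl(2^\delta\sqrt{v+\sigma^2}/B\bigr)^n
\le(n+1)\,2^{n(C(v/\sigma^2)+\delta)}.
\]
Markov's inequality, with $\delta$ small, proves part 2).

\section{Proof of Lemma \ref{lem:code} and Theorem \ref{thm:fb}}
\label{app:main}
Write $a=h_{12}\sqrt P$ and $b=h_{13}\sqrt P$. Suppose first that the
feedback is not idle. Choose $\sigma>\sigma_3$ so close to $\sigma_3$ that
$\rho_2<A_2$ remains true with $\sigma$ in place of $\sigma_3$, and put
$\kappa=1/(1+\sigma^2)$. By \eqref{eq:sigma},
\begin{equation}\label{eq:slack}
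\alpha t\,C(v/\sigma^2)<(1-\alpha)t\,C(s).
\end{equation}

\subsection{Encoding}
We use independent random codebooks $U_1,U_3,U_2$ for $W$, one for each
state, a random codebook $F$ for the quantization index $J$, and a random
codebook $G$ for $W'$. Stage lengths are rounded down to integers.

We analyze the system in which each decoded index is replaced by its true
value wherever it is used later. The actual system agrees with this one up
to the first wrong decision. It is thus enough to show that all decisions
in this system are correct w.h.p.

\begin{itemize}
\item State $m_1$: Node-$1$ sends $\sqrt P\,U_1(W)$, so that
\[
Y_2^{(1)}=aU_1(W)+Z_2^{(1)},\qquad Y_3^{(1)}=bU_1(W)+Z_3^{(1)}.
\]
Node-$2$ estimates $Y_3^{(1)}$ by $\tilde Y=abY_2^{(1)}/(1+a^2)$. The
error satisfies
\[
\|Y_3^{(1)}-\tilde Y\|^2
=\Bigl\|\frac{bU_1(W)-abZ_2^{(1)}}{1+a^2}+Z_3^{(1)}\Bigr\|^2
\to\frac{b^2}{1+a^2}+1=v.
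\]
Apply Lemma~\ref{lem:quant} to $Y_3^{(1)}$ and $\tilde Y$, with
$B_0=|b|+2$. Here $\Omega$ consists of the nodes' initial data, $U_1$, and
all the noise. Node-$3$ obtains an index $J$. By \eqref{eq:slack},
node-$2$ obtains a $\rho_J$-list for $J$ with $\rho_J<(1-\alpha)tC(s)$.

\item State $m_3$: Node-$1$ sends $\sqrt{P_1^{(3)}}\,U_3(W)$ and node-$3$
sends $\sqrt{P_3^{(3)}}\,F(J)$, so that
\[
Y_2^{(3)}=h_{23}\sqrt{P_3^{(3)}}\,F(J)
+h_{12}\sqrt{P_1^{(3)}}\,U_3(W)+Z_2^{(3)}.
\]

\item State $m_2$: Put $Q=rU_2(W)+\sqrt{1-r^2}\,G(W')$. Node-$1$ sends
$\sqrt{P_1^{(2)}}\,Q/\max\{1,\|Q\|\}$ and node-$2$ sends
$\sqrt{P_2^{(2)}}\,U_2(W)$. Since $\|Q\|\to1$,
\[
Y_3^{(2)}=gU_2(W)+fG(W')+Z_3^{(2)}+\eta,\qquad\|\eta\|\to0.
\]
\end{itemize}
Each transmitted vector is $\sqrt{P_i^{(l)}}$ times a point of the unit
ball, with $P_1^{(1)}=P$. The power constraints therefore always hold.

\subsection{Decoding}
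The receivers apply Lemma~\ref{lem:prune} six times, each time to their
current list for the index named. Node-$2$ performs steps 1--3 before
state $m_2$. Node-$3$ performs steps 4--6 at the end, and its initial list
for $W'$ is the set of all messages.

\begin{center}
\begin{tabular}{ccccccc}
\hline
Step&Node&Index&Codebook&Vector $Y$&$\lambda$&$c^2/\nu$\\
\hline
1&2&$J$&$F$&$Y_2^{(3)}$&$(1-\alpha)t$&$s$\\
2&2&$W$&$U_3$&$Y_2^{(3)}-h_{23}\sqrt{P_3^{(3)}}F(J)$&$(1-\alpha)t$
 &$h_{12}^2P_1^{(3)}$\\
3&2&$W$&$U_1$&$aY_2^{(1)}+\kappa bV(J)$&$\alpha t$&$a^2+\kappa b^2$\\
4&3&$W$&$U_1$&$Y_3^{(1)}$&$\alpha t$&$b^2$\\
5&3&$W$&$U_2$&$Y_3^{(2)}$&$1-t$&$g^2/(1+f^2)$\\
6&3&$W'$&$G$&$Y_3^{(2)}-gU_2(W)$&$1-t$&$f^2$\\
\hline
\end{tabular}
\end{center}

A step with $\lambda=0$ or $c=0$ contributes nothing and is skipped. If
the feedback is idle, node-$3$ stays silent, we omit $V$, $J$, $F$, and
step 1, and we take $\kappa=0$.

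\subsection{Probability of Error}
We check the hypotheses of Lemma~\ref{lem:prune}. In each step, the index
is independent of the codebook named. In particular, $J$ is determined by
the first stage and $V$, so it is independent of $F$, $U_3$, and
$Z_2^{(3)}$. The vector and the incoming list depend on the named codebook
at most through its transmitted word, because no list is pruned twice with
the same codebook. Hence the unsent words remain uniform given the index,
the list, and the vector.

Within each state, the transmitted random words and the noise vectors are
independent, as is $E$ in state $m_1$. They are therefore asymptotically
orthonormal. This gives the conditions on $T$, and the last column can be
read from the expressions for the received signals. Only step 3 needs a
calculation. Its vector equals, w.h.p.,
\[
(a^2+\kappa b^2)\,U_1(W)+aZ_2^{(1)}+\kappa b\bigl(Z_3^{(1)}+\sigma E\bigr).
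\]
So $c=a^2+\kappa b^2$ and $\nu=a^2+\kappa^2b^2(1+\sigma^2)=c$, which gives
$c^2/\nu=a^2+\kappa b^2$.

Now add the reductions $\lambda C(c^2/\nu)$. Step 1 exceeds $\rho_J$.
Steps 2 and 3 together exceed $\rho_2$, by the choice of $\sigma$. Steps 4
and 5 sum to $A_3>\rho_3$, and step 6 gives $A_0>R'$. Each of the four
lists thus ends with a negative exponent, and all four decisions are
correct w.h.p. A node that already knows an index skips the steps for that
index.

The error probability, averaged over the codebooks and $V$, tends to zero.
For each $N$, some fixed choice of them does at least as well as the
average. This proves Lemma~\ref{lem:code}.

\subsection{The Rate}
Split the message into independent uniform parts $W$ and $W'$, of rates
below $\min\{A_2,A_3\}$ and $A_0$, respectively. A part whose bound is
zero is taken to be constant. Both receivers start with the list of all
values of $W$. By Lemma~\ref{lem:code}, every rate below
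$\min\{A_2+A_0,\,A_3+A_0\}$ is achievable. The sum $A_2+A_0$ is the first
expression in \eqref{eq:Rfb}. The sum $A_3+A_0$ is the second, because
$C(g^2/(1+f^2))+C(f^2)=C(f^2+g^2)$ and
\[
f^2+g^2=h_{13}^2P_1^{(2)}+2rh_{13}h_{23}\sqrt{P_1^{(2)}P_2^{(2)}}
+h_{23}^2P_2^{(2)}.
\]
This proves Theorem~\ref{thm:fb}.

\section{Proof of Theorem \ref{thm:gain}}\label{app:gain}
Fix the parameters and put $\beta=(1-\alpha)t$. Changing $\alpha$ to $1$
does not lower the second expression in \eqref{eq:Rfb}, and it subtracts
\[
\Gamma=\alpha t\bigl[C(v/\sigma_3^2)-C(1/\sigma_3^2)\bigr]
+\beta\bigl[C(h_{12}^2P_1^{(3)})-C(h_{12}^2P)\bigr]
\]
from the first. So the rate at these parameters is at most
$R_{DF}+\max\{\Gamma,0\}$. By concavity,
$C(1/\sigma_3^2)\ge C(v/\sigma_3^2)/v$. Also
$\alpha tC(v/\sigma_3^2)\le\beta C(s)$. Hence
\begin{equation}\label{eq:Gamma}
\Gamma\le\beta\bigl[(1-1/v)C(s)+C(h_{12}^2P_1^{(3)})-C(h_{12}^2P)\bigr].
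\end{equation}
Part 2) follows from $1-1/v\le h_{13}^2P$ and $s\le h_{23}^2P$. Using
$1-1/v\le1$ in \eqref{eq:Gamma} instead, we get
\[
\Gamma\le\beta\bigl[C(h_{12}^2P_1^{(3)}+h_{23}^2P_3^{(3)})
-C(h_{12}^2P)\bigr]
\le\frac\beta2\log\max\{1,h_{23}^2/h_{12}^2\},
\]
which proves part 1).

For part 3), note that $R_{DF}\ge C(h_{13}^2P)$, by taking $t=r=0$ and
$P_1^{(2)}=P$. We need only consider parameters whose rate is at least
this large. By the Cauchy--Schwarz inequality, the second expression in
\eqref{eq:Rfb} is at most $(1-\beta)C((h_{13}^2+h_{23}^2)P)$. Such
parameters therefore satisfy
\[
\beta\le1-\frac{C(h_{13}^2P)}{C((h_{13}^2+h_{23}^2)P)}=O(1/\log P),
\]
and the last bound on $\Gamma$ gives the claim.

\section{Proof of Theorems \ref{thm:multi} and \ref{thm:side}}
\label{app:multi}
Take $W'$ constant, choose $r=\pm1$ with $rh_{13}h_{23}\ge0$, and split
the power so that $P_1^{(2)}:P_2^{(2)}=h_{13}^2:h_{23}^2$. Then $f=0$ and
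$g^2=(h_{13}^2+h_{23}^2)P$, so $A_3=A_3^*$. Lemma~\ref{lem:code}, with $W$
the message, gives Theorem~\ref{thm:multi}.

For Theorem~\ref{thm:side}, let $W=S_1^K$ and $N=\lceil\tau'K\rceil$,
where $\tau'>\tau$. Put $H_k=H(S_1|S_k)$. If $H_k=0$, node-$k$ already
knows $W$. Otherwise it starts with the list
\[
\bigl\{w:\ p(w|S_k^K)\ge2^{-K(H_k+\epsilon)}\bigr\}.
\]
This list has at most $2^{K(H_k+\epsilon)}$ members, and it contains $W$
w.h.p.\ by the weak law of large numbers. So we may take
$\rho_k=(H_k+\epsilon)/\tau'$. For small $\epsilon>0$, \eqref{eq:side}
implies the conditions of Lemma~\ref{lem:code}. Finally, let $\tau'$
decrease to $\tau$ sufficiently slowly as $K$ grows.

\section{Proof of Theorem \ref{thm:conf}}\label{app:conf}
The three rounds may be run in sequence, since the total error probability
is at most the sum of theirs. Consider a round with sender $i$, in which
node-$j$ decodes first and then helps node-$k$. Theorem~\ref{thm:side},
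with $\alpha=1$ and $t\tau=T_j$, achieves
\begin{equation}\label{eq:round}
\tau=T_j+\max\{T_k-T_j,0\}\,
\frac{C(h_{ik}^2P)}{C\bigl((h_{ik}^2+h_{jk}^2)P\bigr)}.
\end{equation}

For part 1), we may assume by symmetry that $|h_{23}|\to\infty$. Put
$C_1=C((h_{12}^2+h_{13}^2)P)$ and use the order $2,3,1$. In the first two
rounds take $k=1$. Then $T_j\to0$, and \eqref{eq:round} tends to
$H(S_2|S_1)/C_1$ and to $H(S_3|S_1,S_2)/C_1$, respectively. In the third
round, both receivers have conditional entropy $H(S_1|S_2,S_3)$. Fix
$\alpha,t\in(0,1)$ and $P_3^{(3)}=P$. Then $\sigma_3\to0$,
$A_2\to\alpha tC_1$, and $A_3^*\to\infty$. Letting $\alpha,t\to1$
afterwards, we obtain
\[
\limsup\tau_{coop}\le\frac{H(S_2,S_3|S_1)+H(S_1|S_2,S_3)}{C_1}.
\]
The right side is the term $i=1$ of the maximum that defines $\tau_{gen}$.

For part 2), use the order of the non-cooperative scheme, and label the
receivers in each round so that $T_j\le T_k$. Then \eqref{eq:round} is at
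most $T_k$, and strictly less if $T_j<T_k$. A non-cooperative round needs
a factor of at least $T_k$. Indeed, node-$k$ then hears only a
point-to-point Gaussian channel, and Fano's inequality gives
$KH_k\le NC(h_{ik}^2P)+o(K)$. Summing over the rounds completes the proof.

\end{document}
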